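# Sharp restriction estimates for the Schrödinger equation on metric cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to endpoints, the $L^p\to L^q$ restriction estimates with $p\ge2$ that hold for the Schrödinger equation on all metric cones of dimension $n\ge3$. No angular regularity is needed when $q>\frac{2(n+4)}{n+2}$ and $\frac{n+2}q+\frac2p<\frac{n+2}2$. Both conditions are optimal as soon as one geodesic of a prescribed length in the cross section has non-conjugate endpoints. In particular, the Euclidean restriction conjecture does not extend to cones. Outside this range we find the optimal number of angular derivatives.

**Key Words:** Restriction estimate, metric cone, wave packets, decoupling

**AMS Classification:** 42B37, 35Q40, 58J40

## 1. Introduction and Statement of Main Result

Let $(\Sigma,h)$ be a closed Riemannian manifold of dimension $n-1\ge2$, and give $M=(0,\infty)_r\times\Sigma$ the metric $g=dr^2+r^2h$. We consider
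$$i\partial_tu+Hu=0,\qquad u(0)=u_0,\qquad H=-\Delta_g+V(y)/r^2. \tag{1.1}$$
Here $V\in C^\infty(\Sigma)$ is real, $-\Delta_h+V\ge0$, and $H$ is the Friedrichs extension.

On $\mathbb R^n$, Stein's restriction conjecture asserts that $\|u\|_{L^q_{t,x}}\lesssim\|\hat u_0\|_{L^p}$ for data of bounded frequency whenever $q>\frac{2(n+1)}n$ and $\frac{n+2}q\le\frac n{p'}$. See [5, 14, 26] for progress, and [27] for an account of a recently announced proof, which is not used here. For variable coefficient phases of positive curvature, the sharp range is due to Guth, Hickman and Iliopoulou [16].

Zhang [30] posed the problem on cones. He proved estimates on the scaling line for $q>\frac{2(n+1)}n$, at the price of $(n-1)(\frac12-\frac1q)+\frac2{qn}$ angular derivatives. Related estimates with angular losses appear in [6, 10]. To our knowledge, the only lossless results on general conic spaces are the $L^2$-based Stein–Tomas and Strichartz estimates [11, 17, 31], which for (1.1) require $q\ge\frac{2(n+2)}n$. Conjugate points on $\Sigma$ even destroy the usual dispersive estimate [20].

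We find the lossless range on an arbitrary cone. An $L^\infty$ bound on the distorted Fourier transform limits the mass that can travel along any thin bundle of geodesics, with or without caustics. We use only this information. In dimensions $n\ge4$ we follow the strategy of Wang and Wu [26], combining refined decoupling with a two-ends incidence estimate, which we prove by a version of Wolff's hairbrush argument [28]. For $n=3$ we also need an anisotropic form of the broad estimates of Guth [14] and Demeter [9].

To state the results, put $\nu=(-\Delta_h+V+(n-2)^2/4)^{1/2}$. For $\alpha\in\mathbb R$ define the unitary transform
$$\mathcal F_\alpha u_0(\rho,\cdot)=e^{-i\alpha\nu}\int_0^\infty(r\rho)^{-\frac{n-2}2}J_\nu(r\rho)u_0(r,\cdot)\,r^{n-1}dr .$$
The transform of [30] is $\mathcal F_0$. On $\mathbb R^n$, the Fourier transform is $\mathcal F_{\pi/2}$ up to a constant. Set
$$q_n=\frac{2(n+4)}{n+2},\qquad p_n=\frac{2(n+2)}n,\qquad \sigma(p,q)=\frac{n+2}q+\frac2{\min(p,q)}-\frac{n+2}2 .$$

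**Theorem 1.1.** *Let $n\ge3$, $\alpha\in\mathbb R$ and $2\le p,q\le\infty$. Let $u$ solve (1.1), with $\mathcal F_\alpha u_0$ supported in $\rho\le2$.*

1) *If $\sigma(p,q)<0$, in particular if $p\ge q>q_n$, then*
$$\|u\|_{L^q(\mathbb R\times M)}\le C\|\mathcal F_\alpha u_0\|_{L^p(M)}. \tag{1.2}$$

2) *If $q>\frac{2(n+1)}n$, $\frac{n+2}q<\frac n{p'}$ and $s>\sigma(p,q)\ge0$, then*
$$\|u\|_{L^q(\mathbb R\times M)}\le C\|\nu^s\mathcal F_\alpha u_0\|_{L^p(M)}. \tag{1.3}$$

**Theorem 1.2.** *Suppose that $\Sigma$ has a geodesic with non-conjugate endpoints whose length is a nonzero member of $\{|\alpha-\frac\pi2|,|\alpha+\frac\pi2|\}$. If (1.3) holds with $s\ge0$ and $2\le p,q\le\infty$, then $s\ge\sigma(p,q)$.*

**Remarks.**

i) Theorem 1.1 makes no assumption on the geometry of $\Sigma$.

ii) For any $h$, the metric $c^2h$ satisfies the hypothesis of Theorem 1.2 for all $c>0$ outside a discrete set. With $\alpha=\pi/2$, the hypothesis holds for the round sphere of radius $c$ unless $1/c\in\mathbb N$. So an arbitrarily small change of the cone angle of $\mathbb R^n$ makes the estimate fail for $\frac{2(n+1)}n<q<q_n$.

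iii) For $n=3,4$ the exponents $q_n=14/5$ and $8/3$ agree with those of [16] in dimension $n+1$. For $n\ge5$, $q_n$ is larger. The obstruction is focusing by the wave group of $\Sigma$.

iv) We do not treat the borderline $s=\sigma(p,q)$, the scaling line itself, $p<2$, or $n=2$.

We write $X\lesssim Y$ for $X\le CY$. At a scale $L\gg1$ we put $K=L^\epsilon$ and $\delta=KL^{-1/2}$, where $\epsilon>0$ is small. Then $X\lessapprox Y$ means $X\le C_\epsilon K^CY$, with $C$ independent of $\epsilon$. An error is *negligible* if it is $O(L^{-\infty})$ relative to the $L^2$ norm of the data.

Section 2 introduces wave packets and bounds their mass. Section 3 proves the main localized estimate. Sections 4 and 5 prove Theorems 1.1 and 1.2.

## 2. Preliminary

### 2.1. The solution and the Bessel function

After reversing time, the solution with $\mathcal F_\alpha u_0=f$ is
$$\mathcal Ef(t,r,\cdot)=\int_0^\infty e^{-it\rho^2}(r\rho)^{-\frac{n-2}2}J_\nu(r\rho)e^{i\alpha\nu}f(\rho,\cdot)\rho^{n-1}d\rho .$$
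Unless stated otherwise, $f$ is supported in $1\le\rho\le2$. Let $M_R=\mathbb R\times\{R\le r\le2R\}$. Plancherel's theorem in $t$ gives, as in [30, (3.1)],
$$\|\mathcal Ef\|_{L^2(M_R)}\lesssim R^{1/2}\|f\|_2. \tag{2.1}$$

Fix $\chi\in C_c^\infty(-\pi,\pi)$ equal to $1$ on $[-2,2]$. Uniformly in $\nu\ge0$,
$$J_\nu(z)=\frac1{2\pi}\int e^{iz\sin\phi-i\nu\phi}\chi(\phi)\,d\phi+O(z^{-\infty}). \tag{2.2}$$
Indeed, Schläfli's formula integrates this exponential along the contour from $-\pi-i\infty$ through $[-\pi,\pi]$ to $\pi-i\infty$. Where $\chi\neq1$ we have $\cos\phi\le\cos2<0$, so we can integrate by parts along the contour.

Let $\beta_\lambda(\nu)$ be a smooth dyadic partition of unity, with partial sums $\beta_{\le\lambda}$.

### 2.2. Wave packets

In $r\sim R$ use coordinates $x=(r,Ry)$. After conjugation by the density, $H$ becomes
$$H_R=-\partial_jg^{jk}(x/R)\partial_k+R^{-2}V_1(x/R),$$
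with smooth coefficients independent of $R$, which we extend to $\mathbb R^n$. Its principal symbol is $P(x,\xi)=g^{jk}(x/R)\xi_j\xi_k$. All orbits of $P$ below have $|\xi|\sim1$ and stay in a small geodesically convex patch of diameter $\sim R$.

An orbit $T=(x_T(t),\xi_T(t))$ has two first integrals:

- its frequency $\rho_T=P^{1/2}$;
- its oriented geodesic $\Gamma_T\in\mathbb R^{2n-2}$, recorded by the position (divided by $R$) and direction at which it crosses a fixed transversal hyperplane.

For the second we split the directions into finitely many small cones. Thus $|\Gamma_T-\Gamma_{T'}|\lesssim b$ means that the geodesics are within distance $O(Rb)$ and angle $O(b)$ somewhere, or equivalently everywhere in the patch.

Let $1\ll L\le cR$. Fix a product function $G\in C_c^\infty(\mathbb R^n)$ with $\|G\|_2=(2\pi)^{-n/2}$. For $z=(x_0,\xi_0)$ put
$$\varphi_z(x)=L^{-n/4}e^{i\xi_0\cdot(x-x_0)}G\big((x-x_0)/L^{1/2}\big).$$
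Then $Wv(z)=\langle v,\varphi_z\rangle$ is an $L^2$ isometry. Divide phase space into boxes $Z_T$ of size $L^{1/2}\times L^{-1/2}$, labelled by the orbits of their centres, and set
$$v_T(t)=e^{-itH_R}W^*1_{Z_T}Wv,\qquad m_T=\|1_{Z_T}Wv\|_2^2 .$$
For a family $B$ write $v_B=\sum_{T\in B}v_T$ and $m(B)=\sum_{T\in B}m_T$. Then $\|v_B(t)\|_2^2\le m(B)$.

The propagation theorem for coherent states [7, 21] gives, for $|t|\lesssim L$,
$$v_T=m_T^{1/2}L^{-n/4}e^{i\xi_T(t)\cdot(x-x_T(t))+i\rho_T^2t}\,\psi_T\Big(\frac tL,\frac{x-x_T(t)}{L^{1/2}}\Big). \tag{2.3}$$
Here $\psi_T$ is uniformly smooth, and Schwartz in its second variable. This form is preserved by smooth changes of coordinates at scale $R$.

We may re-expand $v_B$ at any time at a smaller scale $L'\ge L^c$. The total mass does not increase. By (2.3), up to negligible errors each new packet starts within $K^{1/2}L^{1/2}$ in position and $K^{1/2}L'^{-1/2}$ in frequency of an old one. Regard the old and new masses $m,m'$ as measures in the variables $(\rho,\Gamma)$. Then for every set $E$,
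$$m'(E)^{1/2}\le m(E^+)^{1/2}+O(L^{-\infty})m(B)^{1/2}, \tag{2.4}$$
where $E^+$ is the $CK^{1/2}L'^{-1/2}$-neighbourhood of $E$.

**Lemma 2.1.** *Let $b\ge\delta$ and $1\le\ell\le L^{1/2}/b$. Use Fermi coordinates $(x_1,x')$ along $\Gamma_0$, and let $|\Gamma_T-\Gamma_0|\lesssim b$. Let $x_0$ differ from $x_T(t_0)$ by $O(K\ell+KL^{1/2})$ in $x_1$ and by $O(KL^{1/2})$ in $x'$. Then the space-time Fourier transform of $\chi((t-t_0)/\ell)v_T$ is negligible outside*
$$|\xi-\xi_T(t_0)|\le KL^{-1/2},\qquad|\tau+P(x_0,\xi)|\lesssim K/\ell .$$

*Proof.* In these coordinates $g^{jk}=\delta^{jk}+O(|x'|^2/R^2)$. Along $T$ we have $|x'|\lesssim bR$ and $|\xi'|\lesssim b$. Hence
$$\partial_{x_1}P=O(b^2/R),\qquad\partial_{x'}P=O(b/R). \tag{2.5}$$
For $|t-t_0|\lesssim\ell$, it follows that $\xi_T$ changes by $O(L^{-1/2})$, that $x_T$ stays within $O(L^{1/2})$ of its tangent line, and that $\dot x_T\cdot\dot\xi_T=O(\ell^{-2})$.

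By (2.3), $v_T$ is therefore $e^{i\xi_T(t_0)\cdot x-i\rho_T^2t}$ times an amplitude that is smooth at scale $\ell$ along this line and Schwartz at scale $L^{1/2}$ across it. Its transform is concentrated in $|\xi-\xi_T(t_0)|\le K^{1/2}L^{-1/2}$, within $K/\ell$ of the tangent plane to $\tau=-P(x_T(t_0),\xi)$. Taylor's formula and (2.5) finish the proof. ∎

Let $a\ge K^3L^{-1/2}$, and consider packets with $|\rho_T-\rho_0|+|\Gamma_T-\Gamma_0|\lesssim a$. A *cell* $\square$ is a translate of
$$\{|t|\le K^3a^{-2},\ |x-2\rho_0te_1|\le K^3a^{-1}\}.$$
Let $B'$ run over subfamilies of diameter $O(a/K)$ in $(\rho,\Gamma)$, such that each ball of radius $a/K$ meets $O(1)$ of them. For $2\le q\le p_n$ and $\eta>0$, up to negligible errors,
$$\Big\|\sum v_{B'}\Big\|_{L^q(\square)}\lesssim_\eta K^\eta\Big(\sum\|v_{B'}\|_{L^q(2\square)}^2\Big)^{1/2}. \tag{2.6}$$

To see this, multiply by a smooth cutoff to $2\square$ and keep only the packets passing within $KL^{1/2}$ of the cell. By Lemma 2.1 with $b=a$, the Fourier supports lie within $O(a^2/K^2)$ of one paraboloid, over boundedly overlapping balls of radius $O(a/K)$. So (2.6) is the Bourgain–Demeter decoupling theorem [4].

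### 2.3. The mass along a bundle of geodesics

**Lemma 2.2.** *Let $R^{1/2+\epsilon}\le\lambda\lesssim R$, $\mu=\lambda/R$ and $\|f\|_\infty\le1$. Expand $u=\mathcal E\beta_\lambda f$ in a patch at any time $t_0$, at scale $L=cR$. Up to negligible errors, only packets with $\rho_T\in[\frac12,3]$ and angular frequency $|\xi'|\lesssim\mu$ occur. For $a,b\ge R^{-1/2+\epsilon}$,*
$$m\{T:|\rho_T-\rho_0|\le a,\ |\Gamma_T-\Gamma_0|\le b\}\lesssim ab\min(1,b/\mu)^{n-2}. \tag{2.7}$$

*Proof.* Put $\nu_z=R|\xi'|_h$. Differentiation gives
$$\|(H-P(z))^j\varphi_z\|_2\lesssim R^{-j/2},\qquad\|(\nu^2-\nu_z^2)^j\varphi_z\|_2\lesssim(R^{1/2}\nu_z+R)^j .$$
So $\mathcal F_\alpha\varphi_z$ is concentrated where $|\rho-P(z)^{1/2}|\le R^{-1/2+\epsilon}$ and $|\nu-\nu_z|\le R^{1/2+\epsilon}$. This proves the first assertion. For (2.7) we may assume by subdivision that $a\le b\ll1$. Put $\kappa=\min(1,b/\mu)$.

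*Claim.* Given $z_0=(x_0,\xi_0)$, there is a set $\Omega\subset\Sigma$ with $|\Omega|\lesssim b\kappa^{n-2}$ such that $\beta_\lambda\mathcal F_\alpha\varphi_z$ is negligible off $\Omega$ whenever $|x-x_0|\lesssim Rb$ and $|\xi-\xi_0|\lesssim b$.

Every orbit counted in (2.7) passes through such a neighbourhood of one fixed $z_0$. Moreover $\mathcal F_\alpha e^{-itH}=e^{-it\rho^2}\mathcal F_\alpha$. By (2.3), the conclusion of the claim therefore holds for all their $\varphi_z$. In the coefficients $\langle u(t_0),\varphi_z\rangle$ we may thus restrict $f$ to $\{|\rho-\rho_0|\lesssim a\}\times\Omega$. Since $W$ is an isometry and $\mathcal F_\alpha$ is unitary, (2.7) follows.

*Proof of the claim.* Write $\varphi_z=\varphi_1(r)\varphi_2(y)$, insert (2.2), and divide the $\phi$-integral into pieces of length $b$. Integration by parts in $r$ and in $\phi$ makes a piece negligible unless
$$(\rho\sin\phi,\rho\cos\phi)=(-\xi_{0,1},\nu_{z_0}/r_0)+O(b).$$
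This determines $\phi$ up to $O(b)$. It remains to locate $e^{-i\phi\nu}\beta_\lambda(\nu)\varphi_2$ for $\phi$ within $O(b)$ of some $\phi_0$.

In suitable coordinates [18, §25.3], the kernel of this operator is, up to a negligible error, a finite sum of terms
$$\int e^{i(\omega\cdot\zeta-\Phi(\phi,y,\zeta))}\,\mathfrak a(\phi,\omega,y,\zeta)\,d\zeta .$$
Here $\Phi$ is homogeneous of degree one in $\zeta$, $\det\partial_y\partial_\zeta\Phi\ne0$, and $\mathfrak a$ is a symbol supported in a small cone with $|\zeta|\sim\lambda$. Integration by parts in $y$ against $\varphi_2$ confines $\zeta$ to
$$|\partial_y\Phi(\phi_0,y_0,\zeta)-R\xi_0'|\lesssim Rb,$$
and hence to a cone of aperture $O(\kappa)$.

Following Seeger, Sogge and Stein [25], divide this cone into sectors of aperture $\lambda^{-1/2}$. Radial and angular integration by parts show that the sector with unit direction $e$ is negligible unless
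$$|\omega-\partial_\zeta\Phi(\phi,y,e)|\le\lambda^{-1/2+\epsilon/2},\qquad|e\cdot(\omega-\partial_\zeta\Phi(\phi,y,e))|\le\lambda^{-1+\epsilon}.$$

Put $\varrho=\min(b^{1/2},\kappa)$. Then $\varrho\gtrsim\max(b,\lambda^{-1/2+\epsilon/2})$ and $b\gtrsim\max(\varrho^2,\lambda^{-1+\epsilon})$. Cover the directions by $O((\kappa/\varrho)^{n-2})$ caps of radius $\varrho$, with centres $e_j$. On the $j$-th cap, homogeneity gives
$$e_j\cdot(\partial_\zeta\Phi(\phi_0,y_0,e)-\partial_\zeta\Phi(\phi_0,y_0,e_j))=O(\varrho^2).$$
Also $(\phi,y)$ varies by only $O(b)$. So all the sets belonging to this cap lie in one box, of thickness $O(b)$ in the direction $e_j$ and width $O(\varrho)$ in the others. The union $\Omega$ of these boxes has measure $O(b\kappa^{n-2})$. ∎

## 3. Localized estimates of wave packets

**Proposition 3.1.** *Let $q_n<q<p_n$, let $\epsilon$ be sufficiently small, and let $R^{-1/2+\epsilon}\le\mu\lesssim1$. Let $\mathbb T$ be a family at scale $L=cR$ satisfying (2.7), with all $\Gamma_T$ in a cube of side $\mu$. Then*
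$$\int_{|t|\le L}\int|v_{\mathbb T}|^q\,dx\,dt\lesssim m(\mathbb T).$$

The proof is an induction on the scale $L\le cR$. In Steps 1 and 2 we work at one scale, on a time interval of length $L$. Divide space-time into cubes $Q$ of side $\delta L$, with central times $t_Q$. Write $T\sim Q$ if $T$ passes through a fixed dilate of $Q$, and put $m(Q)=\sum_{T\sim Q}m_T$.

**Step 1. Refined decoupling.** This is a weighted form of the inequality of [15, 19]. For a family $B$ put
$$N_B(t,x)=\sum_{T\in B}m_T\Big(1+\frac{|x-x_T(t)|}{\delta L}\Big)^{-10n}.$$
We claim that
$$\int|v_B|^{p_n}N_B^{-2/n}\lessapprox m(B). \tag{3.1}$$

At a cost $K^C$, assume that $B$ lies in a cube of side $a=1/K$ in $(\rho,\Gamma)$. Divide it into cubes $B'$ of side $a/K$. The functions $N_{B'}$ are essentially constant on each cell, because orbits move by $O(K^3/a)=O(L^{1/2})$ relative to the cell. Since $p_n/2-1=2/n$, (2.6) and Hölder's inequality give
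$$\int|v_B|^{p_n}N_B^{-2/n}\lesssim K^\epsilon\sum_{B'}\int|v_{B'}|^{p_n}N_{B'}^{-2/n}.$$
The discarded errors are $O(L^{-\infty})N_B^{1/2}$ on each cell, so they are harmless.

Iterate at most $1/\epsilon$ times, until $a\le K^4L^{-1/2}$. At that level (2.3) and Cauchy–Schwarz give $|v_B|^2\lessapprox L^{-n/2}N_B$. Also $\int N_B\lessapprox L^{1+n/2}m(B)$. This proves (3.1).

Orthogonality at fixed time gives $\int_Q|v_B|^2\lessapprox L^{1/2}\sup_QN_B$. Moreover $N_B$ is bounded by a spatial convolution of $m(Q)$ with a summable kernel. Apply Hölder's inequality between $|v_B|^{p_n}N_B^{-2/n}$ and $|v_B|^2N_B$. On any time interval, with $Q$ ranging over the cubes in that interval, we obtain
$$\int|v_B|^{q_n}\lessapprox m(B)^{\frac n{n+2}}\Big(L^{1/2}\sum_Qm(Q)^2\Big)^{\frac2{n+2}},\qquad\int|v_B|^{p_n}\lessapprox m(B)\max_Qm(Q)^{2/n}. \tag{3.2}$$

**Step 2. A two-ends incidence estimate.** Call two times, or two cubes, *far* if their times differ by at least $L/K$.

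**Lemma 3.1.** *Let $\mu\ge\delta$. Suppose that all $\Gamma_T$ lie in a ball of radius $O(\mu)$ and that (2.7) holds for $a,b\ge\delta$. Then there are times $t_T$ such that*
$$\sum_Q\Big(\sum_{T\sim Q,\ t_T\text{ far from }t_Q}m_T\Big)^2\lessapprox\Delta\,m(\mathbb T),\qquad\Delta=\mu(\delta/\mu)^{\frac{n-2}2}. \tag{3.3}$$

Note that $\Delta\lesssim\delta$ if $n\ge4$, and $\Delta\lesssim\delta^{1/2}$ if $n=3$.

*Proof.* Let $n(T,T')$ count the cubes met by both orbits. Geodesics minimize length in the patch, so
$$n(T,T')\lesssim(|\rho_T-\rho_{T'}|+\delta)^{-1}. \tag{3.4}$$
Summing dyadically in the frequency difference, as in Córdoba's argument [8], we get from (2.7)
$$\sum_{T':\,|\Gamma_{T'}-\Gamma_T|\lesssim K\delta}m_{T'}\,n(T,T')\lessapprox\delta(\delta/\mu)^{n-2}. \tag{3.5}$$

Put
$$\mathcal Q=\sum_Qm(Q)^2,\qquad\mathcal P=\sum_Tm_T\sum_{Q,Q'\sim T,\ \rm far}m(Q)m(Q').$$
We first show that $\mathcal P\lessapprox\Delta\mathcal Q$.

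The sum $\mathcal P$ counts chains $T_0\sim Q\sim T\sim Q'\sim T'$ with weight $m_{T_0}m_Tm_{T'}$. By symmetry assume $|\rho_{T'}-\rho_T|\le|\rho_{T_0}-\rho_T|$, and fix the dyadic size $a$ of $|\rho_{T_0}-\rho_T|+\delta$. These chains contribute at most
$$\sum_{T_0}m_{T_0}\sum_{Q'}h_{T_0}(Q')\,k_{T_0}(Q').$$
Here $k_{T_0}(Q')$ is the mass of the $T'\sim Q'$ with $|\rho_{T'}-\rho_{T_0}|\lesssim a$. The function $h_{T_0}(Q')$ sums $m_Tn(T,T_0)$ over the $T\sim Q'$ with $|\rho_T-\rho_{T_0}|+\delta\sim a$ that meet $T_0$ far from $Q'$.

A frequency interval of length $O(a)$ carries mass $O(a\mu)$. Therefore
$$\sum_{T_0}m_{T_0}\|k_{T_0}\|_{\ell^2}^2\lesssim a\mu\,\mathcal Q. \tag{3.6}$$

Divide the orbits in $h_{T_0}(Q')$ into $O(\mu/\delta)$ groups, according to the time of a far meeting with $T_0$, using intervals of length $\delta L/\mu$. All of them make an angle $O(\mu)$ with $T_0$. So the geodesics in one group pass within $O(\delta L)$ of a common point of $T_0$. They also pass through $Q'$, at distance $\gtrsim L/K$ from that point. Hence their $\Gamma_T$ differ by $O(K\delta)$.

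Cauchy–Schwarz over the groups, followed by (3.4) and (3.5), gives
$$\|h_{T_0}\|_{\ell^2}^2\lessapprox\frac\mu\delta\cdot\frac1a\cdot\delta(\delta/\mu)^{n-2}\sum_Tm_Tn(T,T_0).$$
Thus $\sum_{T_0}m_{T_0}\|h_{T_0}\|_{\ell^2}^2\lessapprox a^{-1}\mu(\delta/\mu)^{n-2}\mathcal Q$. Together with (3.6) this proves $\mathcal P\lessapprox\Delta\mathcal Q$.

Now put
$$e_T=\sum_{Q\sim T}m(Q),\qquad d_T=\min_t\sum_{Q\sim T,\ t_Q\text{ far from }t}m(Q).$$
Then $\sum m_Te_Td_T\le\mathcal P$ and $\sum m_Te_T=\mathcal Q$. So some $T$ has $d_T\lessapprox\Delta$. Let $t_T$ be its minimizing time, remove $T$, and repeat with the remaining family, which still satisfies the hypotheses. Finally, expand the square in (3.3) and charge each pair to the member removed first. ∎

For $n=3$ we need one more estimate, proved in Steps 4–6. For dyadic $b\le a$, a *class of type $(a,b)$* consists of the $T\in\mathbb T$ with $\rho_T$ in a dyadic interval of length $a$ and $\Gamma_T$ in a dyadic cube of side $b$.

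**Lemma 3.2.** *Let $n=3$, and let all $\Gamma_T$ lie in a ball of radius $O(\mu)$, where $\mu\ge L^{-1/2}$. Suppose that $m(B)\le Aab^2/\mu$ for every class $B$ of type $(a,b)$ with $L^{-1/2}\le b\le\mu$. Then for every $\eta>0$,*
$$\int_{|t|\le L}\int|v_{\mathbb T}|^{14/5}\lesssim_\eta L^\eta A^{2/5}m(\mathbb T).$$

**Step 3. Proof of Proposition 3.1.** We use induction on scales, as in [29], arranged so that no constant is lost.

Let $m_0$ be the measure of the original family, and let $E^\delta$ denote the $\delta$-neighbourhood of a set $E$. Call a family at scale $L$ *admissible* if its measure $m$ is supported in $(\operatorname{supp}m_0)^\delta$ and
$$m(E)^{1/2}\le m_0(E^\delta)^{1/2}+L^{-10n}\quad\text{for all }E .$$
Such a family has $m(\mathbb T)\lesssim1$. It satisfies the hypotheses of Lemma 3.1 with $\max(\mu,\delta)$ in place of $\mu$. When $n=3$, it also satisfies those of Lemma 3.2 with $A\lessapprox1$.

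Let $\mathcal C(L)$ be the best constant in $\|v_{\mathbb T}\|_q\le\mathcal C(L)m(\mathbb T)^{1/q}$, over admissible families and time intervals of length at most $L$. It is bounded for bounded $L$.

Take the times $t_T$ of Lemma 3.1, and partition time into intervals $I$ of length $L'=L/K^{1/2}$. Let $I^\circ$ be $I$ with end pieces of length $2L/K$ removed. By averaging over translates of the partition, we may assume that these end pieces carry a fraction $O(K^{-1/2})$ of $\int|v_{\mathbb T}|^q$. On $I^\circ$ write $v_{\mathbb T}=v_I+w_I$, where $v_I$ consists of the packets with $t_T\in I$.

Re-expand $v_I$ at scale $L'$. By (2.4) the new family is admissible. Each packet belongs to at most one $v_I$, so up to a negligible error
$$\sum_I\int_I\int|v_I|^q\le\mathcal C(L')^qm(\mathbb T).$$

For $w_I$ on $I^\circ$, (3.3) gives $\sum_Qm(Q)^2\lessapprox\Delta m(\mathbb T)$, and in particular $m(Q)\lessapprox\delta^{1/4}$. By (3.2), and by Lemma 3.2 when $n=3$,
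$$\sum_I\int_{I^\circ}\int|w_I|^{p_n}\lessapprox L^{-\frac1{4n}}m(\mathbb T),\qquad\sum_I\int_{I^\circ}\int|w_I|^{q_n}\lessapprox m(\mathbb T).$$
Since $q>q_n$, Hölder's inequality gains a power of $L$ once $\epsilon$ is small. Therefore
$$(1-CK^{-1/2})\,\mathcal C(L)\le\mathcal C(L^{1-\epsilon/2})+L^{-c}.$$
Iteration gives $\mathcal C(L)\lesssim1$. This proves the proposition, subject to Lemma 3.2 when $n=3$.

**Step 4. Reduction of Lemma 3.2 to a broad estimate.** Put $q=14/5$. Choose $\epsilon\ll\eta^2$ anew, with $K$ dyadic. It suffices to obtain the loss $L^{C\eta}$. At a cost $K^C$, we start from classes of type $(1,b)$ with $b\sim\min(\mu,K^{-1})$.

If $b^2L\le L^{4\eta}$, then (3.4) gives $\sum_Qm(Q)^2\le L^{C\eta}A(b^2/\mu)m(B)$. By (3.2),
$$\int|v_B|^q\le L^{C\eta}(Ab/\mu)^{2/5}m(B). \tag{3.7}$$
For all other classes we shall prove
$$\int|v_B|^q\lesssim K^\eta\sum_{b'}\Big(\frac b{b'}\Big)^{2/5}\sum_{B'}\int|v_{B'}|^q+L^{C\eta}(ab)^{-2/5}m(B)^{7/5}. \tag{3.8}$$
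Here $b'$ is dyadic, $b/K\le b'\le b_0:=\min(b,a/K)$, and $B'\subset B$ runs over the classes of type $(a/K,b')$.

The last term of (3.8) is also bounded by the right side of (3.7). Iterating (3.8) takes at most $1/\epsilon$ steps, and a class of type $(a,b)$ acquires a factor at most $L^{C\eta}(\mu/b)^{2/5}$. Lemma 3.2 follows.

We prove (3.8) by a broad–narrow decomposition [5]. In Fermi coordinates along a geodesic of $B$, put
$$Y(t,x)=\Big(b^2x_1,\ \frac{b^2}a\Big(t-\frac{x_1}{2\rho_0}\Big),\ bx'\Big)\in\mathbb R^4 .$$
In these variables an orbit is a graph over the first coordinate, with slope
$$S_T=\Big(\frac1a\Big(\frac1{\dot x_1}-\frac1{2\rho_0}\Big),\ \frac{\dot x'}{b\dot x_1}\Big)=O(1).$$
We have $|\dot S_T|\lesssim1/R$ and $\dot x_1=2\rho_T+O(b^2)$, where $b^2\le a/K$.

Fix a cell $\square$, and consider only packets passing within $KL^{1/2}$ of it. Classes of type $(a/K,b')$ then correspond, up to boundedly many coverings, to boxes of slopes of size $K^{-1}\times(b'/b)\times(b'/b)$. A *fine* class $\mathfrak b$, of type $(a/K^3,b/K^3)$, has slopes within $O(K^{-3})$ of a point $S_{\mathfrak b}$.

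Let $k=3+2\lceil1/\eta\rceil$. Choose fine classes $\mathfrak b_1,\dots,\mathfrak b_k$ successively, stopping if none is available. Each maximizes $\sup_\square|v_{\mathfrak b}|$ among the fine classes whose slope avoids these *exceptional sets*:

- the $K^{-1}$-neighbourhoods of the earlier slopes and of the lines through pairs of them;
- if $a\ge Kb$, the slabs where the first coordinate is within $K^{-1}$ of that of an earlier slope.

Any three chosen slopes span a triangle of area $\gtrsim K^{-2}$. A fine class outside all exceptional sets is bounded on $\square$ by $\min_i\sup_\square|v_{\mathfrak b_i}|$.

An exceptional slab is covered by $O(1)$ classes of type $(a/K,b)$. For a line with unit direction $(d_1,d')$, take
$$b'\sim\min\big(b_0,\ b/(K|d_1|)\big).$$
Its neighbourhood meets $O(1+K|d_1|+b/b')=O(b/b')$ classes of type $(a/K,b')$, with $O(1)$ of them in each class of type $(a/K,b_0)$. The neighbourhood of a point is treated as part of that of a line.

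Classes with the same $a/K$ are nested or disjoint, so we keep only the maximal ones. Apply (2.6) and Hölder's inequality to each of these $O_k(1)$ families, and sum over cells. This gives the first term of (3.8).

Let $v^*$ denote the supremum of $|v|$ over a doubled cell centred at the given point. The remaining terms are bounded by $K^C\int\min_i(v_{\mathfrak b_i}^*)^q$, with the tuple depending on the cell. Localize to space-time cubes of side $L/K^3$ and fix the tuple. This costs $K^{Ck}\le L^\eta$.

It remains to prove the following. Let $\mathbb T_1,\dots,\mathbb T_k$ be families at a scale $L'\le L/K^3$, with $\Lambda:=b^2L'\ge L^{2\eta}$ and total mass $\mathfrak m$. Suppose that their geodesics are within $O(b)$ of $\Gamma_0$, and that their slopes are within $O(K^{-3})$ of points $S_1,\dots,S_k$ separated as above. Then, on a time interval of length $L'$,
$$\int\min_i(v_{\mathbb T_i}^*)^q\le L^{C\eta}(ab)^{-2/5}\mathfrak m^{7/5}. \tag{3.9}$$

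**Step 5. Polynomial partitioning.** We adapt [13, 14, 9]. Let $\mathcal B(L',k)$ be the best constant multiplying $\mathfrak m^{7/5}$ in (3.9). Write $F$ for the integrand and $\mathcal I=\int F$.

In the variables $Y$, each $v_T^*$ is negligible outside a tube of radius $O(w)$, where $w=K\Lambda^{1/2}$. Since $L'\le R/K^3$, we may replace its core by a Taylor polynomial $\gamma_T$ of degree $O(1/\epsilon)$ in the parameter $b^2t$, with $C^1$ error $L^{-10}$.

By [13, Corollary 1.7], there is a product of nonsingular polynomials, of degree at most $D$, whose zero set $Z$ divides $\mathbb R^4$ into $\sim D^4$ open sets $O_j$ with $\int_{O_j}F\lesssim D^{-4}\mathcal I$. Let $\mathcal W$ be the $Cw$-neighbourhood of $Z$. Let $\mathfrak m_j$ be the mass of the curves entering $O_j$. By Bézout's theorem, $\sum\mathfrak m_j\lesssim_\epsilon D\mathfrak m$. Up to negligible errors,
$$\sum_j\int_{O_j\setminus\mathcal W}F\lesssim\sum_j(D^{-4}\mathcal I)^{2/7}(\mathcal B\mathfrak m_j^{7/5})^{5/7}\lesssim_\epsilon D^{-1/7}\mathcal B\mathfrak m^{7/5}.$$
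Fix $D$ so large that this term can be absorbed. It remains to estimate the integral over $\mathcal W$. We treat each nonsingular factor separately, and call its zero set $Z$.

Suppose that $\Lambda>L^{3\eta}$. Put $\theta=KL^\eta\Lambda^{-1/2}$, and divide time into intervals $I$ of length $L'/L^\eta$. Call $T$ *transversal* in $I$ if, at some time in $2I$, there is $z\in Z$ within $C'w$ of $\gamma_T$ such that $\gamma_T'$ makes an angle greater than $\theta$ with $T_zZ$. Otherwise call it *tangential* in $I$.

Each $T$ is transversal in $O_{D,\epsilon}(1)$ intervals. Indeed, the parameters at which such a $z$ exists form a semialgebraic set of bounded complexity, hence a union of boundedly many intervals. On this set choose $z$ semialgebraically [3]. The coordinates of $z-\gamma_T$ are piecewise monotone, with boundedly many pieces, so their total variation is $O(w)$. But $|z'-\gamma_T'|\gtrsim\theta$ almost everywhere. The set therefore has length $O(w/\theta)=O(\Lambda/L^\eta)$, as required.

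At each point of $\mathcal W$, either the transversal parts of $k-2$ families or the tangential parts of three families have size at least $\frac12\min_iv_{\mathbb T_i}^*$. Re-expand the transversal parts at scale $L'/L^\eta$. This changes slopes by less than $K^{-3}$. Step 6 bounds the tangential parts, and gives
$$\mathcal B(L',k)\le C\,\mathcal B(L'/L^\eta,k-2)+L^{C\eta}(ab)^{-2/5}.$$
Step 6 also proves (3.9) directly when $\Lambda\le L^{3\eta}$ and $k\ge3$. At most $1/\eta$ iterations are needed, so (3.9) follows.

**Step 6. The tangential estimate.** We use two known inequalities.

(a) *Ramos* [24, Theorem 2]. Take three free Schrödinger waves on $\mathbb R^{1+2}$ with bounded frequencies. Suppose that any three frequencies, one from each wave, span a triangle of area $\sim\vartheta$. Then the $L^1$ norm of their product on a ball of radius $L$ is at most $C\vartheta^{-1/2}(\log L)^C$ times the product of the $L^2$ norms of the data.

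(b) *Multilinear Kakeya for Lipschitz curves* [2; 12, Theorem 7]. Take three weighted families of unit tubes in $\mathbb R^3$, around curves making sufficiently small angles with the three axes. If $m_i$ are the weighted multiplicities and $\mathfrak m_i$ the total weights, then $\int\prod m_i^{1/2}\lesssim_\eta L^\eta\prod\mathfrak m_i^{1/2}$ on a cube of side $L$.

We first extend (a). Let $F_i$ on $\mathbb R^{1+3}$ have Fourier support in $\{|\tau+|\xi|^2|\lesssim K/\ell,\ \xi\in U_i\}$. Suppose that the bounded sets $U_i$ lie in a slab of thickness $\varsigma$, and that their projections to its central plane span triangles of area $\sim\vartheta$. Then on balls of radius $L$,
$$\int|F_1F_2F_3|\lessapprox(\varsigma/\vartheta)^{1/2}\prod_i\ell^{-1/2}\|F_i\|_2. \tag{3.10}$$

To prove this, write $F_i$ as a superposition of modulated free waves and rotate the normal of the slab to $e_3$. Bernstein's inequality gives $\|\cdot\|_{L^3(x_3)}\lesssim\varsigma^{1/6}\|\cdot\|_{L^2(x_3)}$. By Plancherel's theorem, the last norm is that of a Hilbert space valued free wave on $\mathbb R^{1+2}$. Estimate (a) applies to such waves by Khintchine's inequality.

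Now let $Q$ be a cube of side $w$ in the variables $Y$. Let $m_i(Q)$ be the mass of the packets of $\mathbb T_i$ passing within $O(w)$ of it. The times in $Q$ are covered by $O(K)$ intervals of length $\ell=L'^{1/2}/b$. On each of them, let $F_i$ be the sum of the tangential packets near $Q$, multiplied by a time cutoff. Then $\|F_i\|_2^2\lesssim\ell\,m_i(Q)$. Lemma 2.1 gives the Fourier support required in (3.10), after a linear change of variables close to the identity.

We check the geometry of the sets $U_i$. The velocities lie in a box of size $O(a)\times O(b)\times O(b)$ and span triangles of area $\gtrapprox ab$. When $a\ge Kb$, this uses the separation of the first coordinates of the $S_i$.

If $Q$ meets $\mathcal W$, tangency gives $|c+\mathbf n\cdot S_T|\lesssim\theta$, for one number $c$ and one unit vector $\mathbf n=(n_1,\mathbf n')$. After multiplication by $\dot x_1$, this is an affine condition on $\dot x_T$. It confines the velocities, and hence the $U_i$, to a slab of thickness
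$$\varsigma\lessapprox b\theta\lessapprox L^\eta L'^{-1/2}.$$
This is immediate if $a<Kb$. If $a\ge Kb$, it follows because the same separation forces $|\mathbf n'|\gtrsim K^{-1}$.

Cut each $U_i$ into $K^C$ congruent small boxes. We can arrange that the triangles from any three boxes have comparable areas, and that these boxes lie in a slab of thickness $K^{-C'}b$, with $C'$ large. When $\Lambda\le L^{3\eta}$, this slab already has thickness at most $L^{C\eta}L'^{-1/2}$, so no tangency is needed and every $Q$ can be treated. In both cases the slab is so thin that projection changes the areas by a bounded factor.

Up to a factor $K^C$, the Fourier support of $F_i$ lies in a box dual to a cell. So $F_i^*\lessapprox|F_i|*\varkappa$ for a probability density $\varkappa$. As (3.10) is invariant under separate translations of the $F_i$, it also holds for the $F_i^*$. Denoting the three tangential parts by $v_i$, we get
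$$\int_Qv_1^*v_2^*v_3^*\le L^{C\eta}(ab)^{-1/2}L'^{-1/4}\prod_im_i(Q)^{1/2},\qquad\int_Q(v_i^*)^2\lessapprox\ell\,m_i(Q).$$

Project $\mathbb R^4$ to $\mathbb R^3$ along the direction in slope space normal to the plane of $S_1,S_2,S_3$. Each tube meets $O(1)$ cubes in a fibre. A linear map of distortion $O(K^2)$ makes the projected tubes $O(K^{-1})$-close in direction to the three axes. So (b) gives $\sum_Q\prod_im_i(Q)^{1/2}\le L^{C\eta}\mathfrak m^{3/2}$. Consequently
$$\int\min_i(v_i^*)^3\le L^{C\eta}(ab)^{-1/2}L'^{-1/4}\mathfrak m^{3/2},\qquad\int\min_i(v_i^*)^2\lessapprox L'\mathfrak m .$$
Hölder's inequality with weights $\frac45$ and $\frac15$ gives the right side of (3.9). This completes the proofs of Lemma 3.2 and Proposition 3.1. ∎

## 4. Proof of Theorem 1.1

We have $|J_\nu(z)|\le(z/2)^\nu/\Gamma(\nu+1)$ and $\nu\ge\frac{n-2}2$. Hence the regions $r\lesssim1$ and $\nu\ge Cr$ contribute operators bounded from $L^2$ to $L^2\cap L^\infty$, by Plancherel's theorem in $t$ and Sobolev embedding on $\Sigma$. So let $R\gg1$ be dyadic and $\lambda\lesssim R$.

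**Low angular frequencies.** For $2\le q\le4$ and $\lambda\le R^{1/2+\epsilon}$, we claim that
$$\|\mathcal E\beta_{\le\lambda}f\|_{L^q(M_R)}\lesssim R^{\frac{n+1}q-\frac n2+3\epsilon}\lambda^{(n-2)(\frac12-\frac1q)}\|f\|_q. \tag{4.1}$$

Integration by parts restricts (2.2) to $|\cos\phi|\le R^{-1/2+2\epsilon}$. For each such $\phi$ we use two bounds. The first is the theorem of Seeger, Sogge and Stein [25]:
$$\|e^{i(\alpha-\phi)\nu}\beta_{\le\lambda}\|_{L^q(\Sigma)\to L^q(\Sigma)}\lesssim\lambda^{(n-2)(\frac12-\frac1q)}.$$
The second is
$$\Big\|\int_1^2e^{-it\rho^2+ix\rho}F(\rho)\,d\rho\Big\|_{L^q(t\in\mathbb R,\ |x|\le2R)}\lesssim R^{\frac2q-\frac12+\epsilon}\|F\|_q .$$
It follows by interpolating Plancherel's theorem with the planar restriction theorem [32]. Minkowski's inequality in $\phi$ now gives (4.1).

For $\lambda\sim R^{1/2+\epsilon}$, the constant in (4.1) is $R^{\sigma(q,q)/2+C\epsilon}$. This is summable in $R$ when $q>q_n$.

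**High angular frequencies.** Let $\lambda\ge R^{1/2+\epsilon}$, $\mu=\lambda/R$, $\|f\|_\infty\le1$ and $u_\lambda=\mathcal E\beta_\lambda f$. Cover $M_R$ by finitely many patches and by time intervals of length $cR$. In each interval choose a time at which the mass in a slightly larger patch is at most its average, and expand $u_\lambda$ at that time. By (2.1), the resulting masses sum to $O(\|\beta_\lambda f\|_2^2)$.

In the smaller patch, $u_\lambda$ equals the sum of its packets up to a uniform error $O(R^{-\infty})\|\beta_\lambda f\|_2$. To see this, test against $\varphi_z$ with $|\xi|\lesssim1$. By (2.3) and Duhamel's formula, $e^{itH}\varphi_z$ and $e^{itH_R}\varphi_z$ agree up to a negligible error and stay in the larger patch. The error is also $O(R^{1/2})\|\beta_\lambda f\|_2$ in $L^2(M_R)$, so it is negligible in $L^q(M_R)$ for $q>2$.

Split the packets into cubes of side $c\mu$ in $\Gamma$. Since $|\xi'|\lesssim\mu$ is conserved, the corresponding solutions have boundedly overlapping supports, up to negligible tails. Lemma 2.2 and Proposition 3.1 give
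$$\|u_\lambda\|_{L^q(M_R)}^q\lesssim\|\beta_\lambda f\|_2^2,\qquad q_n<q<p_n .$$
The frequencies $\xi$ fill a set of measure $O(\mu^{n-1})$, so
$$\|u_\lambda\|_{L^\infty(M_R)}\lesssim\mu^{\frac{n-1}2}\|\beta_\lambda f\|_2 .$$
Raising $q$ slightly therefore gains a factor $(\lambda/R)^c$. We sum first in $\lambda$, by Hölder's inequality, and then in $R\gtrsim\lambda$. The $q$-th power of the norm of the whole high frequency part is $O(\|f\|_2^2)$.

Taking $f$ to be an indicator function and using Marcinkiewicz interpolation, we conclude with (4.1) that
$$\|\mathcal Ef\|_q\lesssim\|f\|_q\quad\text{for all }q>q_n\text{ sufficiently close to }q_n. \tag{4.2}$$

**Conclusion of part 1).** We also have the Strichartz bound [31]
$$\|\mathcal Ef\|_q\lesssim\|f\|_2,\qquad p_n<q\le\infty. \tag{4.3}$$
It can be recovered from the summation above. Replace Proposition 3.1 by the semiclassical estimate $\|v\|_{L^{p_n}}\lesssim\|v(0)\|_2$ of [1], and treat all $\nu\le R^{1/2+\epsilon}$ as one block.

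Interpolating (4.2) with (4.3), and using Hölder's inequality on the support of $f$, gives (1.2) whenever $\sigma(p,q)<0$, for $f$ supported in $1\le\rho\le2$.

**Conclusion of part 2).** Let $\frac{2(n+1)}n<q\le q_n$. Interpolation between (2.1) and (4.2) gives the norm $R^{\sigma(q,q)/2+\epsilon}$ from $L^q$ to $L^q(M_R)$. Use this for $R\le\lambda^2$, and (4.1) for $R>\lambda^2$. Summing in $R$ gives
$$\|\mathcal E\beta_\lambda f\|_q\lesssim\lambda^{\sigma(q,q)+C\epsilon}\|f\|_q .$$
On the region $p\le q$, the function $\sigma$ is affine in $(1/p,1/q)$ and vanishes at $(p,q)=(2,p_n)$. Interpolating with (4.3) near this point and summing in $\lambda$ proves (1.3) for $p\le q$. The case $p>q$ follows from Hölder's inequality.

Finally, by scaling, the part of $f$ with $\rho\sim2^{-j}$ gains the factor $2^{-j(\frac n{p'}-\frac{n+2}q)}$. In both parts of the theorem these factors are summable. ∎

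## 5. Proof of Theorem 1.2

Choose the sign so that $\phi_0=\alpha\mp\frac\pi2$ is nonzero and $|\phi_0|$ is the length of the given geodesic, which starts at $y_0$. Let $\psi(\omega,y)$ be the length of the nearby geodesic from $y$ to $\omega$. It is smooth, by non-conjugacy. Microlocally along the given geodesic, $e^{-i\phi_0\nu}$ has a kernel
$$\int e^{i\tau(\psi(\omega,y)-|\phi_0|)}\,\mathfrak a(\omega,y,\tau)\,d\tau,$$
where $\mathfrak a$ is a symbol of order $\frac{n-2}2$.

Let $1/\lambda\le a\le c$. Choose $\sim a\lambda$ points $y_j$ along the geodesic near $y_0$, with spacing $C_0/\lambda$. In local coordinates, and with a fixed cutoff near $y_0$, put
$$F(y)=\lambda^{-n/2}\sum_j\int e^{i(y-y_j)\cdot\zeta}\beta(\zeta/\lambda)\,d\zeta,\qquad F_0=e^{-i\phi_0\nu}F .$$
Here $\beta$ is a bump function near the unit covector that $e^{-i\phi_0\nu}$ moves along the geodesic.

We have $\|F\|_2^2\sim a$. At least half of this mass lies in a union $\Omega$ of balls around the $y_j$, with $|\Omega|\lesssim a\lambda^{2-n}$. Integration by parts in $\tau$ gives, up to a negligible error,
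$$|\nu^sF_0(\omega)|\lesssim\lambda^s\sum_j\big(1+\lambda\big|\psi(\omega,y_j)-|\phi_0|\big|\big)^{-10}.$$
For fixed $\omega$, the numbers $\psi(\omega,y_j)$ are $\gtrsim1/\lambda$ apart. Hence $\|\nu^sF_0\|_p\lesssim\lambda^sa^{1/p}$. Take
$$f(\rho,\omega)=\rho^{-\frac{n-1}2}\chi\big((\rho-\tfrac32)/a\big)F_0(\omega),\qquad\text{so that}\qquad\|\nu^sf\|_p\lesssim\lambda^sa^{2/p}.$$

Let $R=C_1\lambda^2$ with $C_1$ large. For $\nu\ge\frac12$ and $z>0$ we have [22]
$$\Big|J_\nu(z)-\sqrt{2/(\pi z)}\cos\big(z-\tfrac{\pi\nu}2-\tfrac\pi4\big)\Big|\lesssim\nu^2z^{-3/2}.$$
By Plancherel's theorem in $t$, up to an error $O(C_1^{-1}R^{1/2}a)$ in $L^2(M_R)$,
$$\mathcal Ef=r^{-\frac{n-1}2}\sum_\pm c_\pm\,w(t,\pm r)\,e^{i(\alpha\mp\pi/2)\nu}F_0,\qquad w(t,x)=\int e^{-it\rho^2+ix\rho}\chi\big((\rho-\tfrac32)/a\big)d\rho ,$$
with $c_\pm\neq0$.

For each $x$ we have $\|w(\cdot,x)\|_2^2\sim a$. When $|x|\sim R$, non-stationary phase puts all but a small fraction of this mass in $|3t-x|\le CaR$, because $a^2R\ge C_1$. The two terms thus live on essentially disjoint sets, and the angular factor of the chosen one is $F$.

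Therefore $\|\mathcal Ef\|_{L^2(U)}\gtrsim R^{1/2}a$ on the set
$$U=\{R\le r\le2R,\ |3t\mp r|\le CaR,\ y\in\Omega\},\qquad|U|\lesssim a^2\lambda^{n+4}.$$
Hölder's inequality and (1.3) give
$$\lambda a\,(a^2\lambda^{n+4})^{\frac1q-\frac12}\lesssim\lambda^sa^{2/p},\qquad\text{that is,}\qquad\lambda^{\frac{n+4}q-\frac{n+2}2}a^{\frac2q-\frac2p}\lesssim\lambda^s .$$
Take $a=1/\lambda$ if $p\le q$, and $a=c$ if $p>q$. Letting $\lambda\to\infty$ yields $s\ge\sigma(p,q)$. ∎
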